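\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\TVM}{\mathcal{T}^{\V}\cm}
\newcommand{\pai}[2]{\langle #1,#2\rangle}
\newcommand{\term}[1]{{\bfseries\itshape #1}}
\newcommand{\remend}{\hfill$\bullet$}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Reduction and realization of nonholonomic systems]{Reduction and realization of nonholonomic Lagrangian systems on Lie algebroids}
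\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonholonomic mechanics, Lie algebroids, skew algebroids, reduction, nonholonomic bracket}
\subjclass[2020]{70F25, 37J60, 53D17, 70H33}

\begin{abstract}
We give necessary and sufficient conditions for the reduction of a nonholonomic Lagrangian system on a Lie algebroid. The reducing map is defined only on the constraint submanifold and need not come from a morphism. If the reduced system is given, two explicit tensors measure the obstructions to reducing the dynamics and the bracket. If it is not given, we construct it. Conversely, every regular system with linear constraints of rank $r$ over an $n$-manifold is the reduction by $O(r+1)$ of a classical system on a manifold of dimension $n+r(r+1)/2$, and this dimension is optimal. Along the way we show that every skew algebroid is a nonholonomic restriction of a Lie algebroid, which answers a question of Grabowski, de Le\'on, Marrero and Mart\'{\i}n de Diego. Nonlinear constraints are also treated.
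\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie algebroids entered Mechanics as a setting that is stable under reduction. Weinstein~\cite{We} observed that a Lagrangian system and its quotient by a symmetry group obey equations of the same form, and that the quotient map is a morphism of Lie algebroids. For unconstrained systems, Mart\'{\i}nez~\cite{Ma} proved the corresponding reduction theorem for arbitrary fiberwise surjective morphisms.

The reduction of nonholonomic systems has its own history, which goes back to Chaplygin and took its geometric form in~\cite{Ko,BaSn,BKMM}. The two subjects were brought together by Mestdag and Langerock~\cite{MeLa} and by Cort\'es, de Le\'on, Marrero and Mart\'{\i}nez~\cite{CLMM}. The reduction theorem of~\cite{CLMM} starts from two constrained systems, on Lie algebroids $E$ and $E'$, and a fiberwise surjective morphism $E\to E'$ that matches their Lagrangians and constraints, the Lagrangian on $E$ being regular. It concludes that the morphism relates the dynamics and the nonholonomic brackets (Theorems~4.6 and~4.7 there for linear constraints, Theorems~7.8 and~7.9 for nonlinear ones).

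Later work weakened these hypotheses for Lagrangians of mechanical type and linear constraints. In that case the constraint subbundle carries a skew algebroid bracket which governs the motion~\cite{GLMM,LMM}, and it suffices that a map preserve the associated almost-Poisson bracket and the Hamiltonian~\cite{LMM}. Gauge transformations change the bracket without changing the motion~\cite{BaGN,GNMo}, and are the basis of recent momentum map reductions~\cite{BGTZ,BaMa}. These results all produce reduced structures from given ones. In the opposite direction, it is asked in~\cite[Section~4]{GLMM} which skew algebroids come from a Lie algebroid by imposing a constraint. The case of zero anchor is settled there and the general case is left open. We know of no later solution.

In this paper we replace the sufficient conditions of~\cite{CLMM} by necessary and sufficient ones, and we prove a converse. There are three main results.
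\begin{itemize}
\item Theorem~\ref{criterion} decides when a map between constraint submanifolds, compatible with the Lagrangians, relates the dynamics, and when it relates the brackets. The Lagrangians, the constraints and the map may all be nonlinear, and the original system may be singular.
\item Theorems~\ref{existence} and~\ref{existence-nl} remove the assumption that the reduced system is known in advance. For linear constraints, the projected equations are those of a regular nonholonomic system exactly when they conserve the energy of a regular Lagrangian. This is automatic if the restricted Lagrangian projects. If nonlinear constraints are allowed, there is no obstruction.
\item Theorem~\ref{converse} shows that every regular system with linear constraints, on any Lie algebroid, is a classical system reduced by an orthogonal group. The dimension of the classical system is the least possible in general (Theorem~\ref{optimal}).
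\end{itemize}
Table~\ref{tab} compares the hypotheses. The first result is a direct computation, whose mechanical linear case is close to~\cite{LMM,GNMo}. The other two rest on the construction of constraints with as much curvature as possible, which also answers the question of~\cite{GLMM}: all skew algebroids occur (Theorem~\ref{skew}).

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & \cite{CLMM} & \cite{GLMM,LMM} & This paper\\
\hline\hline
Lagrangian & regular & mechanical & arbitrary\\
\hline
Constraints & arbitrary & linear & arbitrary\\
\hline
Map defined on & the algebroid & the constraint & the constraint\\
\hline
Condition on the map & morphism & preserves the bracket & necessary and sufficient\\
\hline
Realization & -- & zero anchor & any anchor\\
\hline
\end{tabular}
\medskip
\caption{Reduction theorems for nonholonomic systems on algebroids.}\label{tab}
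\end{table}

Section~\ref{prelim} fixes the notation and writes the equations and the bracket in terms of data on the constraint submanifold. Section~\ref{sec:crit} contains the reduction criterion. In Section~\ref{sec:exist} we construct the reduced system for linear constraints and prove the converse theorem. Lower bounds for the number of constraints are obtained in Section~\ref{sec:dim}, and Section~\ref{sec:ex} presents two examples. Section~\ref{sec:nl} extends the constructions to nonlinear constraints. We close with a summary and some open questions.

\section{Preliminaries}\label{prelim}

All objects are smooth and repeated indices are summed. Our reference for Lie algebroids is~\cite{Mac}.

\subsection{Skew algebroids and Lie algebroids}
An \term{anchored bundle} is a vector bundle $\tau\colon E\to M$ with a vector bundle map $\rho\colon E\to TM$ over the identity. It is a \term{skew algebroid} if its sections carry a skew-symmetric $\R$-bilinear bracket with $[X,fY]=f[X,Y]+(\rho(X)f)Y$. It is a \term{Lie algebroid} if the Jacobi identity also holds. In a local basis we write $\rho(e_\alpha)=\rho^i_\alpha\,\partial/\partial x^i$ and $[e_\alpha,e_\beta]=C^\gamma_{\alpha\beta}e_\gamma$, and $(x^i,y^\alpha)$ are the induced coordinates.

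We need two properties of a morphism of Lie algebroids $\Phi\colon E\to E'$ over $\varphi$. It satisfies $T\varphi\circ\rho=\rho'\circ\Phi$, and $\Phi$-related sections have $\Phi$-related brackets. The basic example is the quotient map from $TQ$ to the Atiyah algebroid $TQ/H$ of a principal $H$-bundle $Q$.

\subsection{Constrained Lagrangian systems}
A \term{constrained system} on a Lie algebroid $E$ is a pair $(L,\cm)$, where $L\in C^\infty(E)$ and $\cm\subset E$ is a submanifold for which $\pi=\tau|_\cm\colon\cm\to M$ is a surjective submersion. It is \term{classical} if $E$ is a tangent bundle. The space of virtual displacements at $z\in\cm$ is $\V_z=\ker T_z\pi$, regarded as a subspace of $E_{\pi(z)}$. With $\F$ denoting the fiber derivative, put
\[
\ell=L|_\cm,\qquad p=\F L|_\cm\colon\cm\to E^*,\qquad v=\rho|_\cm\colon\cm\to TM,
\]
and let $G_z$ be the restriction to $\V_z$ of the fiber Hessian of $L$. The Lagrangian is \term{regular} if its fiber Hessian is nondegenerate. The system is \term{regular} if $G$ is nondegenerate (compare~\cite[Theorems~3.12 and~7.1]{CLMM}). We do not assume that $L$ is regular.

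A curve $z(t)$ in $\cm$ is \term{admissible} if $\frac{d}{dt}\pi(z)=v(z)$. It is a \term{solution} if, in addition, the covector
\[
\delta L(z)=\Bigl(\dot p_\alpha+p_\gamma C^\gamma_{\alpha\beta}y^\beta-\rho^i_\alpha\frac{\partial L}{\partial x^i}\Bigr)e^\alpha
\]
vanishes on $\V_{z(t)}$. These are the Lagrange--d'Alembert equations of~\cite{CLMM}.

Let $\TVM$ be the vector bundle over $\cm$ formed by the pairs $(X,w)\in\V_z\times T_z\cm$ with $\rho(X)=T\pi(w)$. The Cartan $2$-form of $L$ restricts on it to
\begin{equation}\label{omega}
\omega\bigl((X,w),(Y,\bar w)\bigr)=X^\alpha\,\bar w(p_\alpha)-Y^\alpha\,w(p_\alpha)+p_\gamma C^\gamma_{\alpha\beta}X^\alpha Y^\beta .
\end{equation}
If $\omega$ is nondegenerate, each $f\in C^\infty(\cm)$ defines a section $Z_f$ by $\omega(Z_f,(Y,\bar w))=\bar w(f)$. The \term{nonholonomic bracket} is $\{f,g\}=\omega(Z_f,Z_g)$. It is an almost-Poisson bracket, that is, a skew-symmetric biderivation.

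\subsection{The equations in local coordinates}
Let $(x^i,u^a)$ be fibered coordinates on $\cm$. For fixed $u$, the points with coordinates $(x,u)$ form a local section $\psi$ of $E$. Subscripts $i$ and $a,b,\dots$ on $\ell$, $v$ and $\psi$ denote partial derivatives with respect to $x^i$ and $u^a,u^b,\dots$. Thus $\psi_a$ and $\psi_{ab}$ are sections of $E$ depending on the parameter $u$, and the $\psi_a$ form a basis of $\V$. Taking brackets with $u$ held fixed, define
\begin{equation}\label{K}
K_a=\pai{p}{[\psi,\psi_a]},\qquad K_{ab}=\pai{p}{[\psi_a,\psi_b]}.
\end{equation}
A basis of $\TVM$ is given by $\X_a=(\psi_a,v^i_a\,\partial/\partial x^i)$ and $\U_a=(0,\partial/\partial u^a)$.

\begin{lemma}\label{local}
The following properties hold.
\begin{enumerate}
\item $\ell_a=\pai{p}{\psi_a}$ and $G_{ab}=\ell_{ab}-\pai{p}{\psi_{ab}}$.
\item Along an admissible curve,
\[
\pai{\delta L}{\psi_a}=G_{ab}\dot u^b+v^i\ell_{ia}-v^i_a\ell_i-K_a .
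\]
\item $\omega(\U_a,\U_b)=0$, $\omega(\X_a,\U_b)=G_{ab}$ and
\[
\omega_{ab}:=\omega(\X_a,\X_b)=v^i_b\ell_{ia}-v^i_a\ell_{ib}+K_{ab}.
\]
\item If the system is regular, then $\omega$ is nondegenerate and
\[
\{x^i,x^j\}=0,\qquad\{x^i,u^a\}=G^{ab}v^i_b,\qquad\{u^a,u^b\}=-G^{ac}G^{bd}\omega_{cd}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $\ell=L(x,\psi(x,u))$ gives $\ell_a=p_\alpha\psi^\alpha_a$ and $\ell_i=\partial L/\partial x^i+p_\alpha\psi^\alpha_i$. One more differentiation gives
\begin{equation}\label{dp}
G_{ab}=\psi^\alpha_a\frac{\partial p_\alpha}{\partial u^b}=\ell_{ab}-p_\alpha\psi^\alpha_{ab},\qquad
\psi^\alpha_a\frac{\partial p_\alpha}{\partial x^i}=\ell_{ia}-p_\alpha\psi^\alpha_{ia}.
\end{equation}
This proves (1). Along an admissible curve $\dot x^i=v^i$, so that
\[
\pai{\delta L}{\psi_a}=G_{ab}\dot u^b+v^i\ell_{ia}-v^i_a\ell_i
-p_\gamma\bigl(v^i\psi^\gamma_{ia}-v^i_a\psi^\gamma_i+C^\gamma_{\beta\alpha}\psi^\beta\psi^\alpha_a\bigr).
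\]
The expression in parentheses is $[\psi,\psi_a]^\gamma$, and (2) follows. Substituting \eqref{dp} in \eqref{omega} gives (3) in the same way. Finally, $Z_f=A^a\X_a+B^a\U_a$ is determined by
\[
A^aG_{ab}=\partial f/\partial u^b,\qquad A^a\omega_{ab}-B^aG_{ab}=v^i_b\,\partial f/\partial x^i .
\]
Taking coordinate functions for $f$ yields (4).
\end{proof}

By (2), the solutions of a regular system are the integral curves of a vector field $\Gamma$ on $\cm$, its \term{dynamics}. Both $\Gamma$ and the bracket depend on $L$ only through $\ell$ and $p$.

\subsection{Linear constraints}
Let $\cm=D$ be a vector subbundle, always of positive rank, with local basis $\{e_a\}$. In linear coordinates, $\psi=u^ae_a$, $G$ is the fiber Hessian of $\ell$, $K_{ab}=\pai{p}{[e_a,e_b]}$ and $K_a=u^bK_{ba}$. The equations of motion become
\begin{equation}\label{lin-eq}
\dot x^i=\rho^i_au^a,\qquad\frac{d}{dt}\ell_a=\rho^i_a\ell_i+u^b\pai{p}{[e_b,e_a]} .
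\end{equation}
For a section $X$ of $D$ write $\ell_X=\pai{\F\ell}{X}$. If the system is regular, $(x^i,\ell_a)$ are local coordinates, and Lemma~\ref{local}(4) is equivalent to
\begin{gather}
\{f,g\}=0,\qquad\{f,\ell_X\}=\rho(X)f\qquad(f,g\in C^\infty(M)),\label{lin-br1}\\
\{\ell_X,\ell_Y\}=-\pai{p}{[X,Y]}.\label{lin-br2}
\end{gather}
Comparison with \eqref{lin-eq} gives $\Gamma=\{\cdot,E_\ell\}$, where $E_\ell=u^a\ell_a-\ell$ is the energy. In particular, $E_\ell$ is conserved.

A function on a vector bundle is \term{mechanical} if it has the form $\frac12g(z,z)-V$, with $g$ a positive definite bundle metric and $V$ a function on the base. If $L$ is mechanical, then $p$ is linear. The bracket is then \term{linear}, meaning that $\{\ell_X,\ell_Y\}$ is linear on the fibers. The dynamics is \term{quadratic}, meaning that $\Gamma(u^a)$ is the sum of a function of $x$ and a quadratic form in $u$.

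\section{Reduction without morphisms}\label{sec:crit}

Let $(L,\cm)$ and $(L',\cm')$ be constrained systems on Lie algebroids $E\to M$ and $E'\to M'$. Objects attached to the second system carry a prime.

\begin{definition}
A map $\Psi\colon\cm\to\cm'$ is a \term{fibered submersion} if it covers a submersion $\varphi\colon M\to M'$ and its fiber derivative $\Psi_*\colon\V_z\to\V'_{\Psi(z)}$ is onto for every $z$. Such a map is \term{compatible} if $\ell=\ell'\circ\Psi$ and $G=\Psi^*G'$. It is \term{admissible} if $T\varphi\circ v=v'\circ\Psi$.
\end{definition}

For linear constraints and a vector bundle map $\Psi$, the condition on $G$ follows from the condition on $\ell$.

Near any point there are \term{adapted coordinates} $x=(x',x'')$, $u=(u',u'')$ in which $\Psi(x,u)=(x',u')$. For a vector bundle map they can be taken linear. In adapted coordinates, set
\begin{equation}\label{xi}
\xi_a=K_a-K'_a\circ\Psi,\qquad\Xi_{ab}=K_{ab}-K'_{ab}\circ\Psi,
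\end{equation}
where $K'$ is taken to be zero whenever one of its indices belongs to $u''$.

\begin{lemma}\label{defect}
Let $\Psi$ be compatible and admissible. Then \eqref{xi} defines global sections $\xi$ of $\V^*$ and $\Xi$ of $\bigwedge^2\V^*$. For every admissible curve $z(t)$,
\begin{equation}\label{defect-eq}
\pai{\delta L(z)}{X}=\pai{\delta L'(\Psi\circ z)}{\Psi_*X}-\xi(X),\qquad X\in\V_{z(t)}.
\end{equation}
\end{lemma}

\begin{proof}
In adapted coordinates, $\ell$ and the $x'$-components of $v$ depend only on $(x',u')$ and agree with $\ell'$ and $v'$. Moreover, $G_{ab}=G'_{ab}$ for indices in $u'$, and $G_{ab}=0$ otherwise. Hence all terms in Lemma~\ref{local}(2) other than $K_a$ agree for the two systems if $a$ belongs to $u'$, and vanish if $a$ belongs to $u''$. This proves \eqref{defect-eq}. An admissible curve passes through every point, so $\xi$ does not depend on the coordinates.

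Next, consider the map $\hat\Psi(X,w)=(\Psi_*X,T\Psi(w))$. It sends $\X_a,\U_a$ to $\X'_a,\U'_a$ if $a$ belongs to $u'$, and to zero otherwise. By Lemma~\ref{local}(3),
\[
(\omega-\hat\Psi^*\omega')\bigl((X,w),(Y,\bar w)\bigr)=\Xi(X,Y).
\]
Therefore $\Xi$ is also intrinsic.
\end{proof}

\begin{theorem}[Reduction criterion]\label{criterion}
Let $(L',\cm')$ be regular and let $\Psi\colon\cm\to\cm'$ be a compatible fibered submersion. The following are equivalent:
\begin{enumerate}
\item every point of $\cm$ lies on a solution, and $\Psi$ maps solutions to solutions;
\item $\Psi$ is admissible and $\xi=0$;
\item $\Psi$ is admissible, and an admissible curve in $\cm$ is a solution if and only if its image is a solution.
\end{enumerate}
If $(L,\cm)$ is also regular, these conditions are equivalent to $T\Psi\circ\Gamma=\Gamma'\circ\Psi$. In that case, an admissible $\Psi$ is an almost-Poisson map if and only if $\Xi=0$.
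\end{theorem}

\begin{proof}
[(1)$\Rightarrow$(2)] Take a solution through $z$. Both it and its image are admissible, so $T\varphi(v(z))=v'(\Psi(z))$. Thus $\Psi$ is admissible, and \eqref{defect-eq} gives $\xi_z=0$.

[(2)$\Rightarrow$(3)] This follows from \eqref{defect-eq}, because $\Psi_*$ is onto.

[(3)$\Rightarrow$(1)] In adapted coordinates, solve $\dot x=v$, $\dot u'=\Gamma'(u')$, $\dot u''=0$ from the given point. The curve is admissible and its image is an integral curve of $\Gamma'$, so it is a solution.

Now let $(L,\cm)$ be regular. Then (1) says that $\Gamma$ and $\Gamma'$ are $\Psi$-related. Since $G=\Psi^*G'$ is nondegenerate, $\Psi_*$ is bijective and $u=u'$. If $\Psi$ is admissible, Lemma~\ref{local}(4) shows that the brackets $\{x',x'\}$ and $\{x',u\}$ agree for the two systems. The brackets $\{u^a,u^b\}$ differ by $-G^{ac}G^{bd}\Xi_{cd}$.
\end{proof}

The reduction theorems of~\cite{CLMM} are a special case.

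\begin{corollary}[Reduction by a morphism]\label{morphism}
Let $\Phi\colon E\to E'$ be a morphism of Lie algebroids with $L=L'\circ\Phi$ which restricts to a fibered submersion $\Psi\colon\cm\to\cm'$. Then $\Psi$ is compatible and admissible, and $\xi=0$, $\Xi=0$. If $(L,\cm)$ is regular and $\Psi$ is onto, then $(L',\cm')$ is regular and $\Psi$ relates the dynamics and the brackets.
\end{corollary}

\begin{proof}
Compatibility and admissibility are clear. In adapted coordinates, $\psi$ is $\Phi$-related to $\psi'$. Hence $\psi_a$ is $\Phi$-related to $\psi'_a$ or to zero, according to the type of the index, and the brackets in \eqref{K} are related accordingly. Since $p(z)=p'(\Psi(z))\circ\Phi$, both expressions in \eqref{xi} vanish. The last assertion follows from $G=\Psi^*G'$ and Theorem~\ref{criterion}.
\end{proof}

If $L=L'\circ\Phi$ is regular, as in~\cite{CLMM}, then $\Phi$ is necessarily fiberwise injective. Theorem~\ref{criterion} also covers maps that lower the rank.

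\begin{remark}[Linear constraints]\label{rem-lin}
For linear constraints and a vector bundle map $\Psi$, we have $\xi_z=\Xi_z(z,\cdot)$. Moreover, a compatible almost-Poisson map is automatically admissible, by \eqref{lin-br1}. If both Lagrangians are mechanical, $\Xi_z$ is linear in $z$. Then $\xi=0$ if and only if $(z,X,Y)\mapsto\Xi_z(X,Y)$ is a $3$-form. In this case the dynamics reduces exactly when the bracket does so after a gauge transformation by a $3$-form, in the sense of~\cite{GNMo}.\remend
\end{remark}

\section{Existence of the reduced system}\label{sec:exist}

We now drop the assumption that the second system is given. This requires knowing which vector fields and which brackets belong to a nonholonomic system.

\subsection{Two constructions}
The first construction shows that $\ell$ and $p$ can be prescribed freely, subject to the first identity in Lemma~\ref{local}(1).

\begin{lemma}\label{extension}
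Let $\cm\subset E$ be a closed constraint submanifold and let $\ell\in C^\infty(\cm)$. Let $p\colon\cm\to E^*$ be a map over $M$ with $\pai{p}{\psi_a}=\ell_a$. Then there is $L\in C^\infty(E)$ with $L|_\cm=\ell$ and $\F L|_\cm=p$. If $(L,\cm)$ is regular, $L$ can be chosen regular on a neighborhood of $\cm$.
\end{lemma}

\begin{proof}
Take fibered coordinates $(x,u,w)$ on $E$ in which $\cm=\{w=0\}$. The function $\ell(x,u)+w^A\pai{p(x,u)}{\partial/\partial w^A}$ has the required properties locally. They are preserved under patching by a partition of unity, since the local functions agree on $\cm$.

Let $W$ be the fiber Hessian of the resulting function along $\cm$, and suppose that $G=W|_\V$ is nondegenerate. Then $\pi^*E=\V\oplus\V^\perp$, the orthogonal being taken with respect to $W$. Choose a positive definite metric $h$ on $\V^\perp$. Let $B$ be the symmetric form which vanishes on $\V$ and equals $h-W$ on $\V^\perp$. Patching the local functions $\frac12B_{AC}w^Aw^C$ gives a function that vanishes to second order along $\cm$ and has fiber Hessian $B$ there. Adding it leaves $\ell$ and $p$ unchanged and turns $W$ into $G\oplus h$.
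\end{proof}

The second construction produces a constraint whose curvature is injective. Let $(D,\rho)$ be an anchored bundle of rank $r$ over an $n$-manifold $M$, and choose a metric $h$ on $D$. Let $Q$ be the bundle of orthonormal frames of $D\oplus\R$. It is a principal $O(r+1)$-bundle over $M$, and
\[
\dim Q=n+\tfrac12r(r+1).
\]
Let $\hat E=TQ/O(r+1)$ be its Atiyah algebroid. The sections of $\hat E$ are the derivations of $D\oplus\R$ that preserve the metric, and the bracket is the commutator~\cite{Mac}.

\begin{lemma}\label{rolling}
There are vector bundle maps $\iota\colon D\to\hat E$, $P_0\colon\hat E\to D$ and $\kappa\colon\hat E\to\bigwedge^2D$ such that $\iota$ preserves the anchors and
\[
P_0\circ\iota=\id,\qquad\kappa\circ\iota=0,\qquad\kappa[\iota X,\iota Y]=X\wedge Y
\]
for all sections $X,Y$ of $D$.
\end{lemma}

\begin{proof}
Choose a metric connection $\nabla$ on $D$, with curvature $R$, and extend it trivially to $D\oplus\R$. Identify $\bigwedge^2D$ with $\so(D)$ by $(X\wedge Y)Z=h(X,Z)Y-h(Y,Z)X$. For $X\in D$ define $S_X\in\so(D\oplus\R)$ by
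\[
S_X(Z,s)=(sX,-h(X,Z)).
\]
Every section of $\hat E$ can be written uniquely as $\nabla_U+S_X+B$, with $U$ a vector field, $X$ a section of $D$ and $B$ a section of $\so(D)$. Direct computation gives $[\nabla_U,S_X]=S_{\nabla_UX}$ and $[S_X,S_Y]=X\wedge Y$. Thus the $\so(D)$-component of $[\nabla_U+S_X,\nabla_W+S_Y]$ is
\begin{equation}\label{so-comp}
R(U,W)+X\wedge Y .
\end{equation}

Let $\mathcal R$ be the endomorphism of $\bigwedge^2D$ given by $\mathcal R(X\wedge Y)=R(\rho X,\rho Y)$. Let $\lambda$ be the positive function with $\lambda^2=1+|\mathcal R|^2$, for the Hilbert--Schmidt norm. Since $\lambda^2>|\mathcal R|$, the endomorphism $\lambda^2+\mathcal R$ is invertible. Define
\begin{gather*}
\iota X=\nabla_{\rho X}+S_{\lambda X},\qquad P_0(\nabla_U+S_X+B)=X/\lambda,\\
\kappa(\nabla_U+S_X+B)=(\lambda^2+\mathcal R)^{-1}B .
\end{gather*}
By \eqref{so-comp}, the $\so(D)$-component of $[\iota X,\iota Y]$ is $(\lambda^2+\mathcal R)(X\wedge Y)$, and the result follows.
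\end{proof}

For $D=TM$ and constant $\lambda$, the map $\iota$ is the connection that describes rolling $M$ against a sphere~\cite{ChKo}. The proof adapts that connection to an arbitrary anchored bundle.

\subsection{Realization of brackets and equations}
A skew algebroid $D$ is a \term{nonholonomic restriction} of a Lie algebroid if it is a subbundle of it, with the induced anchor, and its bracket is the ambient bracket followed by a projection onto $D$~\cite{GLMM}.

\begin{theorem}[Realization of skew algebroids]\label{skew}
Every skew algebroid $D$ is a nonholonomic restriction of the Lie algebroid $\hat E$. That is, there is a vector bundle map $P\colon\hat E\to D$ with
\[
P\circ\iota=\id,\qquad P[\iota X,\iota Y]=[X,Y]_D .
\]
\end{theorem}

\begin{proof}
The brackets $[X,Y]_D$ and $P_0[\iota X,\iota Y]$ obey the same Leibniz rule. Their difference is therefore a vector bundle map $\Theta\colon\bigwedge^2D\to D$. Take $P=P_0+\Theta\circ\kappa$.
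\end{proof}

\begin{remark}[A proposed counterexample]
The idea of recording the bracket in additional directions appears, for zero anchor, in~\cite[Section~4]{GLMM}. An example in the same section (we refer to the arXiv version) asserts that the only nonholonomic restriction on $TM$ with identity anchor is the Lie bracket. The argument assumes that the projection commutes with the anchors, which the definition does not require. The nonholonomic particle shows the difference. In $T\R^2\times\R$, with $\epsilon$ the generator of $\R$, let $X_1=\partial_x+y\epsilon$ and $X_2=\partial_y$. Their anchors commute, but the orthogonal projection of $[X_1,X_2]=-\epsilon$ onto their span is $-y(1+y^2)^{-1}X_1$.\remend
\end{remark}

From now on we identify $D$ with $\iota(D)$. Let $\ell\in C^\infty(D)$ have nondegenerate fiber Hessian. An \term{$\ell$-bracket} is an almost-Poisson bracket on $D$ that satisfies \eqref{lin-br1}.

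\begin{theorem}[Realization of brackets and equations]\label{realization}
Let $(D,\rho)$ be an anchored bundle with projection $\pi$, and let $\ell\in C^\infty(D)$ have nondegenerate fiber Hessian.
\begin{enumerate}
\item Every $\ell$-bracket is the nonholonomic bracket of a system $(\hat L,D)$ on $\hat E$ with $\hat L|_D=\ell$.
\item A vector field $\Gamma$ on $D$ is the dynamics of such a system if and only if $T\pi\circ\Gamma=\rho$ and $\Gamma(E_\ell)=0$.
\end{enumerate}
In both cases $\hat L$ can be chosen regular near $D$. It can be chosen mechanical if $\ell$ is mechanical and the bracket is linear in (1), or the vector field is quadratic in (2).
\end{theorem}

\begin{proof}
For any map $\Lambda\colon D\to\bigwedge^2D^*$ over $M$, not necessarily linear, put
\[
p_\Lambda(z)=\F\ell(z)\circ P_0+\Lambda_z\circ\kappa .
\]
This covector restricts to $\F\ell(z)$ on $D$. Lemma~\ref{extension} therefore gives a Lagrangian $L_\Lambda$, regular near $D$, with data $\ell$ and $p_\Lambda$. By Lemma~\ref{rolling},
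\begin{equation}\label{shift}
\pai{p_\Lambda}{[X,Y]}=\pai{p_0}{[X,Y]}+\Lambda(X,Y)
\end{equation}
for sections $X,Y$ of $D$. Write $\Gamma_\Lambda$ and $\{\cdot,\cdot\}_\Lambda$ for the dynamics and the bracket of $(L_\Lambda,D)$.

(1) Given an $\ell$-bracket, set $\Lambda(X,Y)=\{\ell_X,\ell_Y\}_0-\{\ell_X,\ell_Y\}$. Both brackets satisfy \eqref{lin-br1}, so this expression is $C^\infty(M)$-bilinear. By \eqref{lin-br2} and \eqref{shift}, the given bracket agrees with $\{\cdot,\cdot\}_\Lambda$ on the coordinates $(x^i,\ell_a)$. Hence the two coincide.

(2) The conditions are necessary by Section~\ref{prelim}. If they hold, then $\Gamma-\Gamma_0$ is vertical, and we may define $F\colon D\to D^*$ by $F(z)=G_z(\Gamma-\Gamma_0,\cdot)$. The derivative of $E_\ell$ along a vertical vector $Y$ at $z$ is $G_z(z,Y)$. Since $\Gamma$ and $\Gamma_0$ both conserve $E_\ell$, we obtain $u^bF_b=0$. Differentiating with respect to $u^a$ gives $u^b\,\partial F_b/\partial u^a=-F_a$. Define
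\begin{equation}\label{homotopy}
\Lambda_{ba}(x,u)=\int_0^1s\Bigl(\frac{\partial F_a}{\partial u^b}-\frac{\partial F_b}{\partial u^a}\Bigr)(x,su)\,ds .
\end{equation}
This formula is invariant under changes of basis, so $\Lambda$ is globally defined and smooth. Moreover,
\[
u^b\Lambda_{ba}=\int_0^1\Bigl(s\frac{d}{ds}F_a(x,su)+F_a(x,su)\Bigr)ds=F_a(x,u).
\]
By \eqref{lin-eq} and \eqref{shift}, $G(\Gamma_\Lambda-\Gamma_0,e_a)=u^b\Lambda_{ba}=F_a$. Thus $\Gamma_\Lambda=\Gamma$.

Finally, let $\ell=\frac12g(z,z)-V$ be mechanical. Then $p_0$ is linear, so $\{\cdot,\cdot\}_0$ is linear and $\Gamma_0$ is quadratic. In case (1), $\Lambda$ is therefore linear. In case (2), $F$ is a sum of terms of degrees $0$ and $2$ in $u$. The identity $u^bF_b=0$ eliminates the former, so $\Lambda$ is linear again. Write $\Lambda_z=g(z,\Theta(\cdot))$ with $\Theta\colon\bigwedge^2D\to D$, and let $P=P_0+\Theta\circ\kappa$. For any bundle metric on $\hat E$, the function
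\[
\hat L(e)=\ell(Pe)+\tfrac12|e-\iota Pe|^2
\]
is mechanical and has data $\ell$ and $p_\Lambda$.
\end{proof}

Writing a conservative vector field in skew-gradient form is a familiar device~\cite{MQR}, and \eqref{homotopy} is the homotopy operator of the Poincar\'e lemma. The content of Theorem~\ref{realization} is that the resulting force is always produced by ideal constraints. For $D=TM$ it says that the gyroscopic tensor of a Chaplygin system~\cite{GNMa} is subject to no condition other than skew-symmetry.

\subsection{Reduction of the constrained dynamics}
Given a surjective submersion $\Psi$, call a vector field \term{projectable} if it is $\Psi$-related to some vector field. Call a bracket \term{projectable} if the bracket of two pullback functions is again a pullback.

\begin{theorem}[Existence of the reduced system]\label{existence}
Let $(L,D)$ be a regular system with linear constraints and dynamics $\Gamma$. Let $D'\to M'$ be any vector bundle of rank $r'$, and let $\Psi\colon D\to D'$ be a fiberwise surjective vector bundle map over a surjective submersion $\varphi$. For $\ell'\in C^\infty(D')$ with nondegenerate fiber Hessian, the following are equivalent:
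\begin{enumerate}
\item there are a Lie algebroid $E'\supset D'$ and a Lagrangian $L'$ extending $\ell'$ such that $\Psi$ relates $\Gamma$ to the dynamics of $(L',D')$;
\item $\Gamma$ is projectable and $E_{\ell'}\circ\Psi$ is a first integral of $\Gamma$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[(a)] Suppose that $\ell-\ell'\circ\Psi$ and its differential vanish at the points of a subbundle $Z\subset D$ with $\Psi(Z)=D'$. Then (1) holds if and only if $\Gamma$ is projectable.
\item[(b)] If $\ell=\ell'\circ\Psi$ and the bracket is projectable, then (1) holds and $L'$ can be chosen so that $\Psi$ is almost-Poisson.
\item[(c)] In all cases, $E'$ can be taken to be the Atiyah algebroid of an $O(r'+1)$-bundle and $L'$ to be regular near $D'$. If $L$ and $\ell'$ are mechanical, $L'$ can be taken mechanical.
\end{enumerate}
\end{theorem}

\begin{proof}
Conservation of energy for $(L',D')$ shows that (1) implies (2). Assume (2) and let $\Gamma'$ be the projection of $\Gamma$. The map $\rho'=T\pi'\circ\Gamma'$ satisfies $\rho'\circ\Psi=T\varphi\circ\rho$. Since $\Psi$ is linear and onto on each fiber, $\rho'$ is fiberwise linear, so it is an anchor on $D'$. Also $\Gamma'(E_{\ell'})=0$. Theorem~\ref{realization}(2) now gives (1).

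(a) Let $\Gamma$ project to $\Gamma'$. Put $N=\ell-\ell'\circ\Psi$, and let $\Delta$ be the Liouville vector field of $D$. Then $E_\ell-E_{\ell'}\circ\Psi=\Delta N-N$. The flow of $\Delta$ preserves $Z$, so the differential of this function vanishes at the points of $Z$. At those points,
\[
\Gamma'(E_{\ell'})\circ\Psi=\Gamma(E_{\ell'}\circ\Psi)=\Gamma(E_\ell)=0 .
\]
As $\Psi(Z)=D'$, condition (2) holds.

(b) The bracket descends to an almost-Poisson bracket $\{\cdot,\cdot\}'$ on $D'$. Since $E_\ell=E_{\ell'}\circ\Psi$, the field $\Gamma$ projects to $\{\cdot,E_{\ell'}\}'$, and $\rho'$ is defined as above. Each section $X'$ of $D'$ is $\Psi$-related to a section $X$ of $D$, and $\ell'_{X'}\circ\Psi=\ell_X$. Hence \eqref{lin-br1} descends to $D'$. Thus $\{\cdot,\cdot\}'$ is an $\ell'$-bracket, and Theorem~\ref{realization}(1) applies.

(c) This follows from Theorem~\ref{realization}, because quadratic vector fields and linear brackets remain so under projection by $\Psi$.
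\end{proof}

The hypothesis in (a) holds with $Z=D$ when $\ell=\ell'\circ\Psi$. It also holds for mechanical $\ell$ and $\ell'$ when $V=V'\circ\varphi$ and $\Psi$ is isometric on $Z=(\ker\Psi)^\perp$. If $\varphi$ is the identity and $\ell$ is mechanical, such an $\ell'$ always exists. In the second case the rank drops while both systems are regular.

The theorem also applies to symmetries of the equations which preserve neither the Lagrangian nor the bracket, and which do not act on $E$.

\begin{corollary}[Dynamical symmetries]\label{dynsym}
Let $(L,D)$ have positive definite $G$. Let a compact Lie group $H$ act on $D$ by vector bundle automorphisms, freely on $M$, and suppose that it preserves $\Gamma$. Then the vector field induced on $D/H$ is the dynamics of a regular system with linear constraints. This system can be taken mechanical if $L$ is mechanical.
\end{corollary}

\begin{proof}
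The average of $\ell$ over $H$ has positive definite fiber Hessian and descends to a function $\ell'$ on $D/H$. Its energy is the average of the translates of $E_\ell$, each of which is a first integral of $\Gamma$. Apply Theorem~\ref{existence}.
\end{proof}

\subsection{The converse of the reduction theorem}

\begin{theorem}[Every system is a reduced classical system]\label{converse}
Let $(L,D)$ be a regular system with linear constraints of rank $r$ on a Lie algebroid over an $n$-manifold $M$. Then there is a principal $O(r+1)$-bundle $Q\to M$, of dimension $n+r(r+1)/2$, with an invariant classical system $(\tilde L,\tilde D)$ such that:
\begin{enumerate}
\item $\tilde D/O(r+1)=D$ and $\tilde L$ is regular near $\tilde D$;
\item the quotient map $\tilde D\to D$ is compatible and almost-Poisson, and relates the dynamics.
\end{enumerate}
If $L$ is mechanical, $\tilde L$ can be taken mechanical. If $M$ is compact, so is $Q$.
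\end{theorem}

\begin{proof}
Apply Theorem~\ref{realization}(1) to the bracket of $(L,D)$. The resulting system $(\hat L,D)$ on $\hat E$ has the same restricted Lagrangian and the same bracket, hence the same dynamics. Pull it back by the fiberwise bijective morphism $TQ\to\hat E$ and use Corollary~\ref{morphism}.
\end{proof}

The original algebroid need not be transitive, nor integrable in the sense of~\cite{CrFe}, and $D=E$ is allowed. In general the quotient map does not extend to a morphism $TQ\to E$, since that would force the anchor of $E$ to be onto.

\section{The number of constraints}\label{sec:dim}

We first show that the dimension in Theorem~\ref{converse} cannot be lowered, even if no symmetry group is required.

\begin{theorem}[Optimality]\label{optimal}
For all $n\ge0$ and $r\ge1$ there is a regular system $(L,D)$, with $D$ of rank $r$ over $\R^n$, which has the following property. Let $(\tilde L,\tilde D)$ be a regular classical system with linear constraints on a manifold $Q$. If some vector bundle map $\Psi\colon\tilde D\to D$ is a compatible, almost-Poisson fibered submersion, then $\dim Q\ge n+r(r+1)/2$.
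\end{theorem}

\begin{proof}
Take $D=\R^n\times\R^r$ with zero anchor and $\ell=\frac12|u|^2$. Consider the $\ell$-bracket with $\{u^a,u^b\}=-u^au^b$ for $a<b$. By Theorem~\ref{realization}, it belongs to a regular system $(L,D)$.

A map $\Psi$ as in the statement is fiberwise bijective, and it is admissible by Remark~\ref{rem-lin}. Let $\tilde e_a$ be the sections of $\tilde D$ related to the standard basis of $D$, and let $u^a$ be the corresponding coordinates. By admissibility, the $\tilde e_a$ are tangent to the fibers of the base map $\varphi\colon Q\to\R^n$, and so are their brackets. Fix $q\in Q$. Compatibility and \eqref{lin-br2} give
\[
\pai{\tilde p(q,u)}{\tilde e_a(q)}=u^a,\qquad\pai{\tilde p(q,u)}{[\tilde e_a,\tilde e_b](q)}=u^au^b\quad(a<b)
\]
for all $u\in\R^r$. The functions on the right are linearly independent. Hence the $r(r+1)/2$ vectors on the left are linearly independent in $\ker T_q\varphi$, a space of dimension $\dim Q-n$.
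\end{proof}

This example has zero anchor and a nonlinear bracket. Quadratic growth is also unavoidable for Chaplygin systems of mechanical type, even if only the dynamics is prescribed. By Theorem~\ref{realization}, every spray on $T\R^n$ that conserves the Euclidean kinetic energy is realized by a mechanical system with $n(n+1)/2$ constraints. Asymptotically, this is within a factor $3$ of the minimum. The proof counts jets, as in the classical lower bounds for isometric immersions~\cite{Gr}.

\begin{theorem}\label{lower}
For each $n\ge3$ there is a polynomial spray on $T\R^n$ which conserves the Euclidean kinetic energy and has the following property. Let $(L,D)$ be a regular system on a Lie algebroid $E$ over a neighborhood $U$ of $0$. If $\rho\colon D\to TU$ is an isomorphism that carries the dynamics to the spray, then
\[
\rank E-\rank D\ \ge\ \tfrac1{12}(n+1)(2n-5).
\]
\end{theorem}

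\begin{proof}
Let $\mathcal F$ be the space of homogeneous quadratic maps $f\colon\R^n\to\R^n$ with $f(u)\cdot u=0$. Every cubic form can be written as $f(u)\cdot u$ for some quadratic map $f$, so
\[
d:=\dim\mathcal F=n\binom{n+1}{2}-\binom{n+2}{3}=\frac{n(n^2-1)}{3}.
\]
Each map $f\colon\R^n\to\mathcal F$ defines an energy-conserving spray $\ddot x=f(x)(\dot x)$. The $s$-jets of such maps at $0$ form a space of dimension $d\binom{n+s}{n}$.

Suppose that this spray is realized with $k=\rank E-\rank D$. The algebroid $E$ is transitive. After shrinking $U$, it is therefore isomorphic to $TU\times\mathfrak g$ for a Lie algebra $\mathfrak g$ of dimension $k$ (local triviality, \cite[Chapter~8]{Mac}). Then $D$ has a basis $e_a=\partial_a+A_a$, with $\partial_a=\partial/\partial x^a$ and $A_a\colon U\to\mathfrak g$, and
\[
[e_a,e_b]=\Omega_{ab}=\partial_aA_b-\partial_bA_a+[A_a,A_b].
\]
Let $g_{ab}=G_{ab}|_{u=0}$, and let $\mu_c\colon U\to\mathfrak g^*$ be the restriction to $\mathfrak g$ of $\partial p/\partial u^c|_{u=0}$. The Taylor terms of degree $2$ in $u$ in \eqref{lin-eq} give
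\[
g_{ab}f^b(u)=u^bu^c\bigl(\tfrac12\partial_ag_{bc}-\partial_bg_{ac}+\pai{\mu_c}{\Omega_{ba}}\bigr).
\]
Thus the $s$-jet of $f$ is a smooth function of the structure constants of $\mathfrak g$ and of the $(s+1)$-jets of $g$, $A$ and $\mu$. After composing with a linear projection onto $\mathcal F$, this function takes values in the space of $s$-jets considered above. It is defined on the open set $\det g(0)\ne0$ of a space of dimension at most
\[
k^3+\Bigl(2kn+\frac{n(n+1)}2\Bigr)\binom{n+s+1}{n}.
\]

If $k<(n+1)(2n-5)/12$, then $2kn+n(n+1)/2<d$. For large $s$, the number above is then smaller than $d\binom{n+s}{n}$, so the image has measure zero. There are finitely many such $k$. Choose $s$ large enough for all of them, and a polynomial $f$ whose $s$-jet lies outside all the images.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A reduction along the seven-sphere}
Let $J_1,\dots,J_7$ be anticommuting orthogonal complex structures on $\R^8$. The vector fields $e_a(q)=J_aq$ form an orthonormal frame of $S^7$, the parallelism of Cartan and Schouten~\cite{CaSc}. Write $[e_a,e_b]=C_{abc}e_c$. Then
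\[
C_{abc}(q)=-2\,(J_cJ_bJ_aq)\cdot q
\]
for distinct indices, and $C_{abc}=0$ otherwise. In particular, $C$ is totally skew-symmetric. The symmetric involution $J_cJ_bJ_a$ anticommutes with a fourth $J_d$, so it has both eigenvalues $\pm1$. Hence $C_{abc}$ is not constant.

Let $N$ be a manifold, and let $E'=TN\times\R^7$ with $\R^7$ abelian. Take any regular system $(L',\cm')$ on $E'$ with $L'=L_N+\frac12|u|^2$, where $L_N\in C^\infty(TN)$. Pull it back to a classical system $(L,\cm)$ on $N\times S^7$ by the map
\[
\Phi\colon T(N\times S^7)\to E',\qquad\Phi(w,u^ae_a(q))=(w,u).
\]
The restriction $\Psi$ of $\Phi$ to $\cm$ is compatible and admissible. If $X,Y$ are the lifts of sections $X',Y'$ of $E'$, then $\Phi[X,Y]-[X',Y']$ lies in $\R^7$ and has components $C_{abc}X^aY^b$. Therefore
\[
\xi(Y)=C_{abc}u^aY^bu^c=0,\qquad\Xi(X,Y)=C_{abc}X^aY^bu^c .
\]
By Theorem~\ref{criterion}, the dynamics reduces for every choice of constraints, linear or not.

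For instance, take $N=\R^2$ with $L_N=\frac12(\dot y_1^2+\dot y_2^2)$ and the constraint $\dot y_2=y_1u^1$. The reduced equations are
\[
\ddot y_1=0,\qquad(1+y_1^2)\dot u^1=-y_1\dot y_1u^1,\qquad\dot u^2=\dots=\dot u^7=0 .
\]
On $\cm$, however, $\{u^2,u^3\}=-C_{23c}(q)u^c$ depends on $q$, so the bracket is not projectable. Whatever structure is placed on the target, $\Psi$ is not an almost-Poisson map, and the reduction theorems of~\cite{CLMM,LMM} do not apply to it.

\subsection{A ball rolling on a hyperplane}
Take $D=T\R^n$ with the Euclidean metric and the flat connection. Then $\lambda=1$ and $Q=\R^n\times O(n+1)$. Write the angular velocity as $S_w+B$, with $w\in\R^n$ and $B\in\so(n)$. The constraints are
\[
w=\dot x,\qquad B=0 .
\]
They describe a unit ball that rolls on $\R^n$ without slipping or twisting.

Let $\ddot x=f(x,\dot x)$ be any equation with $f(x,u)$ a quadratic form in $u$ and $f(x,u)\cdot u=0$. With $\{\epsilon_a\}$ the standard basis, define $\Theta_x\colon\so(n)\to\R^n$ by
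\[
u\cdot\Theta_x(\epsilon_b\wedge\epsilon_a)=\frac13\Bigl(\frac{\partial f_a}{\partial u^b}-\frac{\partial f_b}{\partial u^a}\Bigr)(x,u),
\]
and give the ball the positive definite kinetic energy
\[
L=\tfrac12|\dot x+\Theta_x(B)|^2+\tfrac12|B|^2+\tfrac12|w-\dot x|^2 .
\]
Here $\ell=\frac12|\dot x|^2$ and $[e_b,e_a]=\epsilon_b\wedge\epsilon_a$. Equation \eqref{lin-eq} reads $\ddot x_a=\frac13(2f_a+f_a)=f_a$. So the point of contact obeys the prescribed equation, and only the kinetic energy depends on $f$.

\section{Nonlinearly constrained systems}\label{sec:nl}

Theorem~\ref{criterion} already covers nonlinear constraints. We now extend the results of Section~\ref{sec:exist}. For the converse theorem, a single principal bundle serves for all systems on a given algebroid.

\begin{theorem}\label{converse-nl}
Let $E\to M$ be a Lie algebroid of rank $m$. There is a principal $O(m+1)$-bundle $Q\to M$ with the following property. For every regular system $(L,\cm)$ on $E$ there is an invariant regular classical system $(\tilde L,\tilde\cm)$ on $Q$ with $\tilde\cm/O(m+1)=\cm$. The quotient map is compatible and almost-Poisson, and relates the dynamics. If $L$ is regular or mechanical, so is $\tilde L$.
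\end{theorem}

\begin{proof}
Apply Theorem~\ref{skew} to $E$, obtaining $\iota\colon E\to\hat E$ and $P\colon\hat E\to E$. Put $\hat\cm=\iota(\cm)$ and
\[
\hat L(e)=L(Pe)+\tfrac12|e-\iota Pe|^2 .
\]
This Lagrangian is regular or mechanical whenever $L$ is. The map $\iota^{-1}\colon\hat\cm\to\cm$ is compatible and admissible, and $\hat p(\iota z)=p(z)\circ P$. Since $P[\iota X,\iota Y]=[X,Y]$, the functions \eqref{K} agree for the two systems. Thus $\xi=0$ and $\Xi=0$. Now use Theorem~\ref{criterion}, pull back to $TQ$, and apply Corollary~\ref{morphism}.
\end{proof}

When the reduced constraints may be nonlinear, the energy condition in Theorem~\ref{existence} disappears. The proof uses free maps in the sense of Nash and Gromov~\cite{Gr}.

\begin{theorem}[Existence of the reduced system]\label{existence-nl}
Let $(L,\cm)$ be a regular system with dynamics $\Gamma$. Let $\pi'\colon\cn\to M'$ be any surjective submersion, and let $\Psi\colon\cm\to\cn$ be a surjective fibered submersion. The following are equivalent:
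\begin{enumerate}
\item $\Gamma$ is projectable;
\item $\cn$ is the constraint submanifold of a regular system $(L',\cn)$, on a Lie algebroid over $M'$, whose dynamics is $\Psi$-related to $\Gamma$.
\end{enumerate}
If these conditions hold and $\ell$ and $G$ are pullbacks by $\Psi$, then $\Psi$ can be made compatible. If the bracket is projectable as well, $\Psi$ can also be made almost-Poisson.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), let $\Gamma'$ be the projection of $\Gamma$, and put $v'=T\pi'\circ\Gamma'$. If $\ell$ and $G$ are pullbacks, let $\ell'$ and $G'$ be their projections; then $G'$ is nondegenerate. Otherwise take $\ell'=0$ and any metric $G'$ on $\ker T\pi'$.

Choose a proper embedding $\jmath\colon\cn\to\R^k$ and put $j=(1,\jmath,\jmath\otimes\jmath)\in\R^{N}$, where $N=1+k+k^2$. In fibered coordinates $(x,u)$ on $\cn$, the vectors $j$, $j_a$ and $j_{ab}$ $(a\le b)$ are linearly independent. Indeed, suppose that $c^0j+c^aj_a+c^{ab}j_{ab}=0$ with $c^{ab}$ symmetric. The first component gives $c^0=0$, and the second gives $c^a\jmath_a+c^{ab}\jmath_{ab}=0$. The third then reduces to $2c^{ab}\jmath_a\otimes\jmath_b=0$. Hence $c^{ab}=0$, and so $c^a=0$.

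Let $E'=TM'\times\so(N+1)$. This is the algebroid $\hat E$ of the trivial bundle $M'\times\R^N$ with its flat connection. Embed $\cn$ in $E'$ as a closed submanifold by $\psi=(v',S_j)$. The $\so(N)$-components of $\psi_a$ and $\psi_{ab}$ vanish. By \eqref{so-comp}, those of $[\psi,\psi_a]$ and $[\psi_a,\psi_b]$ are $j\wedge j_a$ and $j_a\wedge j_b$. Consequently the vectors
\[
\psi_a,\qquad\psi_{ab}\ (a\le b),\qquad[\psi,\psi_a],\qquad[\psi_a,\psi_b]\ (a<b)
\]
are linearly independent at every point. Locally, we can therefore find a smooth $p'$ with
\begin{gather*}
\pai{p'}{\psi_a}=\ell'_a,\qquad\pai{p'}{\psi_{ab}}=\ell'_{ab}-G'_{ab},\\
\pai{p'}{[\psi,\psi_a]}=G'_{ab}\Gamma'(u^b)+v'^i\ell'_{ia}-v'^i_a\ell'_i ,
\end{gather*}
and with arbitrarily prescribed values of $\pai{p'}{[\psi_a,\psi_b]}$.

Suppose that $\ell$, $G$ and the bracket all project. Since $T\varphi\circ v=v'\circ\Psi$, the projected bracket satisfies the first two identities of Lemma~\ref{local}(4) for $G'$ and $v'$. In that case we prescribe $\pai{p'}{[\psi_a,\psi_b]}$ so that the third identity holds too. Otherwise we impose no condition on these values.

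By Lemma~\ref{local}, the equations for $p'$ say exactly that a local Lagrangian with data $\ell'$ and $p'$ has tensor $G'$, dynamics $\Gamma'$ and, where applicable, the prescribed bracket. Such a Lagrangian exists by the local formula in the proof of Lemma~\ref{extension}. Hence a solution in one chart is a solution in every chart. The equations are affine in $p'$ and contain none of its derivatives, so a partition of unity on $\cn$ gives a global solution. Lemma~\ref{extension} then provides $L'$.
\end{proof}

\section{Conclusions and outlook}

The reduction of a nonholonomic system on a Lie algebroid can be decided on the constraint submanifold alone. More precisely:
\begin{itemize}
\item for a compatible admissible map, the tensors $\xi$ and $\Xi$ are the complete obstructions to reducing the dynamics and the bracket;
\item the reduced system can be constructed from the projected equations, and conservation of a regular energy is the only condition for it to have linear constraints;
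\item every skew algebroid is a nonholonomic restriction of an Atiyah algebroid;
\item every regular system on a Lie algebroid is a classical system reduced by an orthogonal group, and for linear constraints the dimension $n+r(r+1)/2$ is optimal.
\end{itemize}
Two questions remain open. For mechanical systems, Theorem~\ref{lower} determines the necessary number of constraints only up to a constant factor, and the exact value is not known. For non-mechanical systems, the Lagrangians produced by Lemma~\ref{extension} are shown to be regular only near the constraint submanifold. This is all that the theory of~\cite{CLMM} requires, but it would be of interest to know when they can be chosen hyperregular.

\end{document}
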